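# The differential equation of the face-centred cubic lattice Green function in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ we prove that the minimal differential operator of the Green function of the $d$-dimensional face-centred cubic lattice is irreducible of order $\lfloor (d-1)^2/4\rfloor+2$. This order was conjectured by Zenine, Hassani and Maillard. We also determine the exponents and monodromy at the origin, the exact set of non-apparent singularities, and the differential Galois group. The proofs use no computer calculation.

## 1. Introduction

The Green function of the $d$-dimensional face-centred cubic (fcc) lattice is
$$P_d(z)=\frac1{\pi^d}\int_{[0,\pi]^d}\frac{dk_1\cdots dk_d}{1-z\binom d2^{-1}\sum_{i<j}\cos k_i\cos k_j}.$$
Let $L_d\in\mathbb C(z)[\partial_z]$ be the monic operator of least order that annihilates $P_d$.

**Previous results.** For $d=3$ there is a closed form due to Joyce [J]. Equations for $d=4$ and $d=5$ were guessed by Guttmann [G] and Broadhurst [B]. Koutschan [K] proved them by creative telescoping, and proved an equation of order 8 for $d=6$. He suggested that the order for $d=7$ might be 10.

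By fitting series coefficients, Zenine, Hassani and Maillard [ZHM] found an operator of order 11 for $d=7$. They conjectured that the order in general is
$$\frac{d^2}4-\frac d2+\frac{17}8-\frac{(-1)^d}8=\Big\lfloor\frac{(d-1)^2}4\Big\rfloor+2,$$
and they predicted the singularities from the Landau conditions. Hassani, Koutschan, Maillard and Zenine [HKMZ] guessed operators of orders 14, 18, 22, 27, 32 for $d=8,\dots,12$, the last one modulo a prime. These two papers also observed a pattern in the exponents at $0$, and an invariant symplectic or orthogonal form for each computed operator. To my knowledge, equations had been proved only for $d\le6$, and the conjectures were open.

**New results.** Throughout, $d\ge3$, $h=\lfloor d/2\rfloor$, and
$$q=\Big\lfloor\frac{(d-1)^2}4\Big\rfloor+2=d+\sum_{n=1}^{h-1}(d-2n-2).$$
Let $\mathcal I$ be the set of integer pairs $(c,r)$ with $0\le c\le d$, $c\neq1$, $0\le r\le d-c$ and $r\equiv d-c \pmod 2$. Put
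$$\sigma(c,r)=-\frac12\Big(\frac{r^2}{c-1}+d-c\Big),\qquad \Sigma=\{\sigma(c,r):(c,r)\in\mathcal I\}.$$

**Theorem.** *For every $d\ge 3$ the following hold.*

**(a)** *$L_d$ is Fuchsian and irreducible over $\mathbb C(z)$, and its order is exactly $q$.*

**(b)** *Its indicial polynomial at $z=0$ is $\lambda^d\prod_{n=1}^{h-1}(\lambda-n)^{d-2n-2}$. The monodromy at $0$ is unipotent. Its Jordan block sizes are $d$ and the positive numbers among $d-4,d-6,\dots$. In particular, it is maximally unipotent only for $d\le4$.*

**(c)** *The local monodromy is nontrivial at $z=0$ and at each point $z=\binom d2/\sigma$ with $\sigma\in\Sigma$, where $\sigma=0$ gives $z=\infty$. At every other point all solutions are holomorphic.*

**(d)** *The differential Galois group of $L_d$ is $\mathrm{Sp}_q(\mathbb C)$ for even $d$ and $\mathrm O_q(\mathbb C)$ for odd $d$.*

For odd $d$ the group is written as a subgroup of $\mathrm{SO}_q$ in [ZHM, HKMZ]. This holds for the identity component, but the monodromy at $z=1$ is a reflection. Section 7 also gives an explicit first-order system for $P_d$ in every dimension. We do not determine the apparent singularities of $L_d$.

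**Method.** Irreducibility comes from Hodge theory (§2). The Hubbard–Stratonovich transformation relates $P_d$ to the $d$-th symmetric power of a rank three connection that does not depend on $d$ (§3). Two degenerations of that connection give two families of formal solutions (§§4–5). These yield matching lower and upper bounds for the order (§6). The use of the cohomology of symmetric powers is modelled on the treatment of Bessel moments in [FSY].

**Notation.** On $\mathbb T=(\mathbb C^*)^d$ put
$$x_i=\tfrac12(y_i+y_i^{-1}),\qquad f=\sum_{i<j}x_ix_j,\qquad \vartheta_i=y_i\partial_{y_i},\qquad \Omega=\bigwedge_i\frac{dy_i}{y_i}.$$
The origin is an interior point of the Newton polytope of $f$. Write $\langle\cdot\rangle$ for the average over the unit torus, and set
$$G(s)=\Big\langle\frac1{s-f}\Big\rangle,\qquad E(t)=\langle e^{tf}\rangle .$$
Then $P_d(z)=sG(s)$ for $s=\binom d2/z$. We work with the minimal operator $L$ of $G$ and its solution space $\mathcal S$. The local monodromy on $\mathcal S$ at $s=\sigma$ is denoted $T_\sigma$.

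The Weyl algebra $\mathcal D=\mathbb C\langle t,\partial_t\rangle$ is identified with $\mathbb C\langle s,\partial_s\rangle$ by $s=\partial_t$ and $\partial_s=-t$.

## 2. Periods and irreducibility

Choose a smooth variety $\overline{\mathbb T}$ containing $\mathbb T$ as a dense open subset, such that $f$ extends to a projective morphism $\bar f:\overline{\mathbb T}\to\mathbb C$. Let $Z_s\subset\bar Z_s$ be the fibres of $f$ and $\bar f$. Fix a cofinite set $B\subset\mathbb C$ over which $\bar f$ is smooth, the pair of families is topologically locally trivial, and $Z_s$ is dense in $\bar Z_s$. For $s\in B$ let $\omega_s=\Omega/df$, a $(d-1)$-form on $Z_s$.

**Lemma 1.** *For $s\in B$, the form $\omega_s$ extends holomorphically to $\bar Z_s$ and spans $H^{d-1,0}(\bar Z_s)$.*

*Proof.* For the extension it suffices to show that $\Omega$ is regular along each prime divisor $D\subset\overline{\mathbb T}$. This is clear if all $y_i$ have order $0$ along $D$. Otherwise, after a monomial change of coordinates, $y_1$ has positive order and $y_2,\dots,y_d$ have order $0$. Then $\Omega$ has at most a simple pole, with residue proportional to $\bigwedge_{i\ge2}dy_i/y_i|_D$. Write
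$$f=y_1^{-k}\big(f_0(y_2,\dots,y_d)+y_1f_1\big),\tag{1}$$
with $f_0\ne0$ and $f_1$ polynomial in $y_1$. Here $k\ge1$, since $0$ is interior to the Newton polytope. As $f$ is regular along $D$, the function $f_0$ vanishes on $D$. So $y_2,\dots,y_d$ are algebraically dependent on $D$, and the residue is zero.

The closure of $Z_s$ in $(\mathbb P^1)^d$ is a reduced connected hypersurface of multidegree $(2,\dots,2)$. By adjunction its dualizing sheaf is trivial, so this sheaf has a one-dimensional space of sections. Holomorphic top forms on a smooth projective model inject into that space. ∎

**Proposition 2.** *$L$ is the minimal operator annihilating $[\omega_s]\in H^{d-1}(\bar Z_s)$ under the Gauss–Manin connection. It is Fuchsian with rational exponents, and its monodromy representation is irreducible. More precisely, $\mathcal S$ is dual to an irreducible local system $\mathbb V\subset R^{d-1}\bar f_*\mathbb C|_B$ whose fibres contain $[\omega_s]$.*

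*Proof.* By Deligne's semisimplicity theorem [D1, Prop. 1.13], a polarizable variation of Hodge structure on $B$ is, over $\mathbb C$, a direct sum of complex subvariations whose local systems are irreducible. By Lemma 1 the bundle $H^{d-1,0}$ has rank one, so it lies in one summand $\mathbb V$.

Let $L'$ be the minimal operator of $[\omega_s]$. Its solutions are the complex linear combinations of periods of $\omega_s$. They form a nonzero quotient of $\mathbb V^*$, hence a copy of $\mathbb V^*$. Thus $L'$ is irreducible. It is Fuchsian with rational exponents by the regularity and monodromy theorems (see [S]). It remains to show that $G$ is a multiple of a period.

Choose monomial coordinates in which $f_0$ in (1) is a single monomial, corresponding to a vertex of the Newton polytope. Put $\mathbb T'=\mathbb C\times(\mathbb C^*)^{d-1}$. Then $Z_s$ is closed in $\mathbb T'$, and $\Omega/(s-f)$ is holomorphic on $\mathbb T'\setminus Z_s$. Consider Leray's exact sequence
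$$H_{d-1}(Z_s)\to H_d(\mathbb T'\setminus Z_s)\to H_d(\mathbb T')=0 .$$
For large $|s|$ it shows that the unit torus is homologous to the tube over a compact cycle in $Z_s$. By the residue formula, $G$ is locally a constant multiple of the period of $\omega_s$ over that cycle. Hence $L'G=0$, and so $L=L'$. ∎

Consider the $\mathcal D$-module
$$\mathcal G=\mathbb C[y^{\pm1}][t]\Big/\sum_i(\vartheta_i+t\,\vartheta_if)\,\mathbb C[y^{\pm1}][t],$$
on which $\partial_t$ acts as $\partial/\partial t+f$. This is the Gauss–Manin system $\mathcal H^0f_+\mathcal O_{\mathbb T}$. It is standard (see for example [DS]) that $\mathbb C(s)\otimes_{\mathbb C[s]}\mathcal G$ is the de Rham cohomology $H^{d-1}$ of the generic fibre of $f$ with its connection, and that $[1]$ corresponds to $[\omega_s]$. By Proposition 2 there is therefore a nonzero polynomial $p_0$ such that $p_0(s)L\in\mathcal D$ and
$$p_0(s)L\cdot[1]=0\quad\text{in }\mathcal G.\tag{2}$$

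**Lemma 3.** *$L$ has a solution whose leading term at $s=\infty$ is $s^{-1}$ times a polynomial of degree $d-1$ in $\log s$.*

*Proof.* Let $\operatorname{vol}(s)$ be the integral of $\Omega$ over $\{y\in\mathbb R_{>0}^d:f(y)\le s\}$. For large real $s$, its derivative is the period of $\omega_s$ over the compact cycle $Z_s\cap\mathbb R_{>0}^d$. So $\operatorname{vol}'$ solves $L$, and $\operatorname{vol}$ has a convergent expansion in rational powers of $s$ and powers of $\log s$.

Put $y_i=e^{u_i}$. Then $f$ lies between two positive multiples of $e^{\|u\|}$, where $\|u\|=\max_{i<j}(|u_i|+|u_j|)$ is a norm. Hence $\operatorname{vol}(s)$ is asymptotic to a positive multiple of $(\log s)^d$. Now differentiate the expansion. ∎

## 3. The symmetric power module

Let $M$ be the quotient of $\mathbb C[t^{\pm1},v,x]$ by the image of the map
$$p\mapsto(1-x^2)(\partial_x+v-tx)p-xp .$$
These are the integration-by-parts relations for the weight $e^{vx-tx^2/2}(1-x^2)^{-1/2}$. The image of $x^k$ has leading term $tx^{k+3}$. So $M$ is free over $\mathbb C[t^{\pm1},v]$, with basis
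$$A=[1],\qquad X=[x],\qquad R=[1-x^2].$$
The commuting operators $D_v=\partial_v+x$ and $D_t=\partial_t-x^2/2$ act on $M$, and
$$D_vA=X,\quad D_vX=A-R,\quad tD_vR=vR-X,\qquad D_t=-\tfrac12D_v^2\ \text{ on }A,X,R.\tag{3}$$

Let $V$ be the space of complex homogeneous polynomials of degree $d$ in $A,X,R$. Extend $D_v$ and $D_t$ by the Leibniz rule to $\mathcal A=\operatorname{Sym}^dM=V[t^{\pm1},v]$. Declare $v,X$ odd and $t,A,R$ even, and denote even and odd parts by superscripts $\pm$. With $\kappa=t^{-1/2}e^{-v^2/2t}$, define
$$\nabla=\kappa^{-1}D_v\kappa=D_v-\frac vt,\qquad \nabla_t=\kappa^{-1}D_t\kappa=D_t+\frac{v^2}{2t^2}-\frac1{2t},$$
$$H=\mathcal A^+/\nabla\mathcal A^-,\qquad \mathbf e=[A^d]\in H.$$
Then $H$ is a $\mathcal D$-module, with $\partial_t$ acting as $\nabla_t$. Put
$$\theta=tD_t+\tfrac12vD_v .$$
Since $\theta m=t\nabla_tm+\frac12\nabla(vm)$, the operator $t\partial_t$ acts on $H$ as $\theta$. From (3),
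$$2\theta A=vX-t(A-R),\qquad 2\theta X=vA-(t+1)X,\qquad 2\theta R=A-2R.\tag{4}$$

Let $\mathcal F=\bigcup_{k\ge1}\mathbb C((t^{1/k}))[\log t]$. A *solution of $H$* is a $\mathcal D$-linear map $H\to\mathcal F$. We call it a *Laurent solution* if its image lies in $\mathbb C((t))$.

One Laurent solution $m\mapsto E_m$ is obtained as follows. For $t>0$, replace each factor $[p]$ of $m$ by $\frac1\pi\int_{-1}^1p\,e^{vx-tx^2/2}(1-x^2)^{-1/2}dx$. Then integrate the product against $(2\pi)^{-1/2}\kappa\,dv$ over $\mathbb R$. Evaluating the Gaussian integral shows that $E_m$ is an entire function divided by a power of $t$, and that
$$E_{[p_1]\cdots[p_d]}=\big\langle p_1(x_1)\cdots p_d(x_d)\,e^{tf}\big\rangle\qquad(p_i\in\mathbb C[x]).$$
In particular $E_{\mathbf e}=E$, and $E_m\in\mathbb C[[t]]$ for $m\in V$.

**Lemma 4.** *$p_0(s)L\cdot\mathbf e=0$ in $H$.*

*Proof.* By (2) it suffices to construct a $\mathcal D$-linear map $\mathcal G\to H$ with $[1]\mapsto\mathbf e$.

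Define a $\mathbb C[t^{\pm1},v]$-linear map $\Pi:\mathbb C[y^{\pm1},t^{\pm1},v]\to\mathcal A$ in two steps. First average over the inversions $y_i\mapsto y_i^{-1}$. Then send $\prod x_i^{k_i}$ to $\prod[x^{k_i}]$. Put $S=\sum x_i$, $\xi=v-tS$, and
$$F=vS-\frac t2\sum x_i^2-\frac{v^2}{2t}=tf-\frac{\xi^2}{2t}.$$
The map $\Pi$ carries $\partial_v-\xi/t$ to $\nabla$, and $\partial_t+\partial_tF-1/(2t)$ to $\nabla_t$.

It also kills $(\vartheta_i+\vartheta_iF)g$ for every $g$. Indeed, only the part of $g$ that is odd under $y_i\mapsto y_i^{-1}$ contributes. For $g=\frac12(y_i-y_i^{-1})p(x_i)$ the result is $x_ip+(x_i^2-1)(p'+(v-tx_i)p)$, which is a defining relation of $M$.

Now let $g$ be independent of $v$. Applying $\partial_v-\xi/t$ to $g$ and to $\xi g$ gives $\Pi(\xi g)\equiv0$ and $\Pi((\xi^2-t)g)\equiv0$ modulo $\nabla\mathcal A$. Moreover
$$\vartheta_iF=t\vartheta_if+\xi\vartheta_iS,\qquad \partial_tF-\frac1{2t}=f+\frac{\xi S}t+\frac{\xi^2-t}{2t^2}.$$
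So $\Pi$ induces a $\mathcal D$-linear map $\mathcal G\to\mathcal A/\nabla\mathcal A$. Compose it with the projection onto the even part. ∎

## 4. The limit $t\to0$ with $v/\sqrt t$ fixed

Put $w=v/\sqrt t$, $D_w=\sqrt t\,D_v$, $Y=\sqrt t\,X$ and $C=vX-t(A-R)$. Then $\theta w=0$, the operators $\theta$ and $D_w$ commute, and (3) and (4) become
$$\begin{aligned}D_wA&=Y,& D_wY&=wY-C,& D_wC&=t(wA-Y),\\ 2\theta A&=C,& 2\theta Y&=t(wA-Y),& 2\theta C&=t\big((w^2-1)A-wY-C\big).\end{aligned}\tag{5}$$
Let $\Lambda$ be the module of forms of degree $d$ in $A,Y,C$ over $\mathbb C[t,w]$, with $w,Y$ odd. Then
$$\mathcal A^+=\Lambda^+[t^{-1}],\qquad \nabla\mathcal A^-=(D_w-w)\Lambda^-[t^{-1}].$$

Write $\alpha,\beta,\gamma$ for $A,Y,C$ modulo $t$, and put $\Lambda_0=\Lambda/t\Lambda$. On $\mathbb C[w,\alpha,\beta,\gamma]$ the operators $D_w$ and $\theta$ induce the commuting derivations
$$D_0=\partial_w+\beta\partial_\alpha+(w\beta-\gamma)\partial_\beta,\qquad N=\tfrac12\gamma\partial_\alpha .$$
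Put $\nabla_0=D_0-w$ and $H_0=\Lambda_0^+/\nabla_0\Lambda_0^-$.

The *weight* of a monomial $w^k\alpha^i\beta^c\gamma^j$ is $k+c$. Its *height* is $k+c$ if $c\ge2$, and $k+c+2$ if $c\le1$. Put $u_c=\alpha^{d-c}\beta^c$.

**Lemma 5.** *The map $\nabla_0$ is injective on $\Lambda_0^-$, and $H_0=W_0\oplus\dots\oplus W_{h-1}$, where each $W_n$ is a single nilpotent Jordan block for $N$:*

- *$W_0$ has dimension $d$ and is generated by $u_0$;*
- *for $n\ge1$, $W_n$ has dimension $d-2n-1$ and is generated by $u_{2n+2}$.*

*The class of an even monomial of height at most $2n+2$ lies in $W_0\oplus\dots\oplus W_n$.*

*Proof.* For $m=\alpha^i\beta^c\gamma^j$ we have
$$\nabla_0(w^km)=(c-1)w^{k+1}m+kw^{k-1}m+w^k\beta\partial_\alpha m-w^k\gamma\partial_\beta m.\tag{6}$$
Compare monomials first by height and then by $i-j$. If $c\ne1$, the unique largest monomial in (6) is $w^{k+1}m$. If $c=1$ and $k\geq1$, it is $w^{k-1}m$.

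As $w^km$ runs through the odd monomials with $(c,k)\ne(1,0)$, these largest monomials run exactly once through the even monomials divisible by $w$. So the corresponding elements (6) form a basis of a complement to the $w$-free part of $\Lambda_0^+$. Reduction by them never increases height.

The remaining odd elements are $\beta p$, where $p$ is a form of degree $d-1$ in $\alpha,\gamma$. For these, $\nabla_0(\beta p)=\beta^2\partial_\alpha p-\gamma p$, which is $w$-free and is nonzero when $p\ne0$. This proves injectivity. It also shows that $H_0$ is the space of degree $d$ forms in $\alpha,\beta,\gamma$ that are even in $\beta$, modulo these $d$ relations.

Let $W_0$ be the image of the forms of $\beta$-degree $0$ or $2$. It has dimension $(d+1)+(d-1)-d=d$, and by the relations it is spanned by the forms in $\alpha,\gamma$. For $n\ge1$ let $W_n$ consist of the forms of $\beta$-degree $2n+2$. The remaining assertions follow from $N=\frac12\gamma\partial_\alpha$. ∎

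**Lemma 6.** *There are power series $\hat A=\sum A_nt^n$, $\hat Y=\sum Y_nt^n$, $\hat C=\sum C_nt^n$ with constant terms $\alpha,\beta,\gamma$ that satisfy (5), with $D_0$ and $t\partial_t+N$ in place of $D_w$ and $\theta$. Their coefficients are linear forms in $\alpha,\beta,\gamma$ over $\mathbb C[w]$. The series $\hat A,\hat C$ are even and $\hat Y$ is odd. The coefficient $A_n$ has weight at most $2n$, and for $n\ge1$*
$$A_n\equiv\frac{w^{2n}\alpha-w^{2n-1}\beta}{4^n\,n!^2}\tag{7}$$
*modulo multiples of $\gamma$ and terms of lower weight.*

*Proof.* The second line of (5) holds in degree $0$. In degree $n\ge1$ it reads
$$2(n+N)A_n=C_n,\qquad 2(n+N)Y_n=wA_{n-1}-Y_{n-1},$$
$$2(n+N)C_n=(w^2-1)A_{n-1}-wY_{n-1}-C_{n-1}.$$
Since $N$ is nilpotent on linear forms, these equations determine the series, with the stated parities.

The two lines of (5) are compatible. So the three errors in the first line satisfy the same recursion. They have zero constant terms, and hence vanish.

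By induction, $A_n$ and $C_n$ have weight at most $2n$, and $Y_n$ has weight at most $2n-1$ for $n\ge1$. Modulo $\gamma$ and lower weight, the recursion gives $4A_1\equiv w^2\alpha-w\beta$ and $4n^2A_n\equiv w^2A_{n-1}$ for $n\ge2$. ∎

Substituting $\hat A,\hat Y,\hat C$ for $A,Y,C$ gives a map $\iota:H\to H_0((t))$ that carries $t\partial_t$ to $t\partial_t+N$. Put $t^N=\exp(N\log t)$. Each $\lambda\in H_0^*$ then defines a solution of $H$,
$$\Phi_\lambda(m)=\lambda\big(t^N\iota(m)\big),\qquad\text{and}\qquad\Phi_\lambda(\Lambda^+)\subset\mathbb C[[t]][\log t].\tag{8}$$
Write $\iota(\mathbf e)=\sum_{n\ge0}J_nt^n$.

**Lemma 7.** *For $0\le n\le h-1$, the class $J_n$ lies in $W_0\oplus\dots\oplus W_n$, and its component in $W_n$ generates $W_n$ under $N$. Consequently $\lambda\mapsto\Phi_\lambda(\mathbf e)$ is injective.*

*Proof.* The coefficient of $t^n$ in $\hat A^d$ has weight at most $2n$, hence height at most $2n+2$. This gives the first claim. Also $J_0=u_0$.

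Let $n\ge1$, and compute modulo $NH_0+W_0+\dots+W_{n-1}$. We may then discard multiples of $\gamma$, which lie in the image of $N$, and monomials of height at most $2n$. In the coefficient of $t^n$ in $\hat A^d$, only the terms of weight $2n$ and $\beta$-degree at most $1$ survive.

Let $a_k>0$ be the coefficient of $t^n$ in $\big(\sum_j t^j/(4^jj!^2)\big)^k$. By (7),
$$J_n\equiv a_d\,w^{2n}u_0-d\,(a_d-a_{d-1})\,w^{2n-1}u_1 .$$
The relations (6) give
$$w^{2n}u_0\equiv d\,w^{2n-1}u_1,\qquad 2n\,w^{2n-1}u_1\equiv-(d-1)\,w^{2n}u_2,$$
$$(c-1)\,w^{2n+2-c}u_c\equiv-(d-c)\,w^{2n+1-c}u_{c+1}\qquad(2\le c\le2n+1).$$
Therefore
$$J_n\equiv-\frac{d(d-1)}{2n}\binom{d-2}{2n}\,a_{d-1}\,u_{2n+2}.$$
The coefficient is nonzero because $2n\le d-2$. This proves the second claim. It follows that the vectors $N^kJ_n$ span $H_0$, which gives the injectivity. ∎

We next bound the rank of $H$. Let $V_c\subset V$ be the part of degree $c$ in $R$, and put
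$$K=X\partial_A+A\partial_X,\qquad K'=K-R\partial_X,\qquad \Delta=tK'-X\partial_R .$$
For $m\in V_c$, equation (3) gives
$$t\nabla(v^km)=(c-1)v^{k+1}m+v^k\Delta m+ktv^{k-1}m.\tag{9}$$

**Lemma 8.** *$\dim_{\mathbb C(t)}\big(\mathbb C(t)\otimes_{\mathbb C[t]} H\big)\le q+2h-1$.*

*Proof.* Work over $\mathbb C(t)$. The map $\nabla$ is injective on odd elements. Otherwise we could rescale an element of its kernel to lie in $\Lambda^-\setminus t\Lambda^-$, and reduction modulo $t$ would contradict Lemma 5.

Fix an even $n\ge2$. Let $Q_n$ be the space of even elements of degree at most $n$ in $v$. By (9), $\nabla$ maps each of the following independent spaces of odd elements into $Q_n$.

1. The odd elements of degree less than $n$ in $v$. This space has dimension $\dim Q_n-\dim V^+$.
2. The space $v^nV_1^-$, of dimension $h$.
3. For odd $d$, the line spanned by $v^{n+1}m_0+v^nm_1$, where $m_0=R(A^2-X^2)^h$ and $m_1=tR\partial_Xm_0-X\partial_Rm_0$. Here $Km_0=0$, so the terms in $v^{n+1}$ cancel.

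Hence the image of $Q_n$ in $\mathbb C(t)\otimes H$ has dimension at most $\dim V^+-(d-h)$, for every such $n$. Finally,
$$\dim V^+=\sum_{j=0}^h(d-2j+1)=q+d+h-1.\qquad∎$$

## 5. The limit $t\to0$ with $v$ fixed

**Proposition 9.** *$H$ has at least $2h-1$ linearly independent Laurent solutions.*

*Proof.* By Lemmas 5 and 7, the $\Phi_\lambda$ with $\lambda\circ N=0$ form an $h$-dimensional space of Laurent solutions. We construct a second family and bound the overlap.

*Step 1: Bessel cohomology.* Let $\mathcal C=\mathbb C[v^{\pm1},b_0,b_1]$, with $v\partial_vb_0=b_1$ and $v\partial_vb_1=v^2b_0$. Let $H_1$ be the cokernel of $v\partial_v$ on the forms of degree $d-1$ in $b_0,b_1$ over $\mathbb C[v^{\pm2}]$.

In the coordinate $v^2/4$, the space $H_1$ is $H^1_{\rm dR}(\mathbb G_m,\operatorname{Sym}^{d-1}\mathrm{Kl}_2)$, where $\mathrm{Kl}_2$ is the Kloosterman connection. It is known that $\dim H^1_{\rm dR}(\mathbb G_m,\operatorname{Sym}^k\mathrm{Kl}_2)=\lfloor(k+1)/2\rfloor$, the irregularity at infinity [FSY]. So $\dim H_1=h$.

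*Step 2: the second family.* By (3), the substitution $(A,X,R)\mapsto(\varphi,\partial_v\varphi,(1-\partial_v^2)\varphi)$ respects both derivations whenever
$$(\partial_t+\tfrac12\partial_v^2)\varphi=0,\qquad (v-t\partial_v)(1-\partial_v^2)\varphi=\partial_v\varphi.\tag{10}$$
Work in $\mathcal C((t))[\kappa^{-1}]$, treating $\kappa^{-1}$ as an indeterminate with its natural derivatives. Put $U=\exp(t\partial_v^2/2)$, so that $UvU^{-1}=v+t\partial_v$. Define
$$\varphi_0=U^{-1}b_0,\qquad \varphi_1=\kappa^{-1}U\rho,\qquad \rho=v^{-1}(1-t^2/v^2)^{-1/2}.$$

Both $\varphi_0$ and $\varphi_1$ satisfy (10). For $\varphi_0$ the first equation is clear, and the second reduces to Bessel's equation $v(1-\partial_v^2)b_0=\partial_vb_0$. For $\varphi_1$, moving operators to the right through $\kappa^{-1}U$ makes the replacements
$$\partial_v\mapsto v/t,\qquad v-t\partial_v\mapsto-t\partial_v,\qquad \partial_t+\tfrac12\partial_v^2\mapsto t^{-1}(t\partial_t+v\partial_v+1).$$
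So (10) reduces to $(t\partial_t+v\partial_v+1)\rho=0$ and $\partial_v((v^2-t^2)\rho)=v\rho$. Both hold.

For $m\in\mathcal A$, make the substitution with $\varphi=\varphi_0+\varphi_1$, and let $\varepsilon(m)$ be the coefficient of $\kappa^{-1}$. It has degree $d-1$ in $b_0,b_1$. The map $\varepsilon$ carries $\nabla$ and $\nabla_t$ to $\partial_v$ and $\partial_t$. With $b_0,b_1$ declared even, $\varepsilon$ reverses parity, because $\rho$ is odd. Thus $m\mapsto[v\varepsilon(m)]$ is a $\mathcal D$-linear map $H\to H_1((t))$. Each $\ell\in H_1^*$ gives a Laurent solution $\Psi_\ell(m)=\ell(v\varepsilon(m))$.

*Step 3: the overlap.* Suppose that $\Psi_\ell=\Phi_\lambda$. For $k\ge0$ and $0\le j\le d-1$, take $m=v^{2k}(vX)^jA^{d-1-j}R$. We have
$$\kappa\varphi_1=O(1),\qquad\kappa\,\partial_v\varphi_1=O(t^{-1}),\qquad\kappa(1-\partial_v^2)\varphi_1=-vt^{-2}+O(t^{-1}).$$
Hence
$$v\varepsilon(m)=-t^{-2}\,v^{2k+2}b_0^{d-1-j}b_1^j+O(t^{-1}).$$
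On the other hand $tm\in\Lambda^+$, since $v^2=tw^2$, $vX=wY$ and $tR=C-wY+tA$. By (8), $\Phi_\lambda(m)$ has no term in $t^{-2}$. So $\ell(v^{2k}p)=0$ for all $k\ge1$ and all complex forms $p$ of degree $d-1$ in $b_0,b_1$.

The functional $\ell$ also kills
$$v\partial_v(v^{2k}p)=v^{2k}(2k+b_1\partial_{b_0})p+v^{2k+2}b_0\partial_{b_1}p .$$
Taking $k=0$ shows that $\ell$ kills every complex form divisible by $b_1$. For $k<0$ the operator $2k+b_1\partial_{b_0}$ is invertible, so the values $\ell(v^{2k}p)$ are determined recursively. Therefore $\ell$ is determined by the single number $\ell(b_0^{d-1})$. By Lemma 7, $\lambda$ is then determined too.

So the map $(\lambda,\ell)\mapsto\Phi_\lambda-\Psi_\ell$, on the $2h$-dimensional space of pairs with $\lambda\circ N=0$, has kernel of dimension at most one. ∎

## 6. Proof of (a) and (b)

Let $\mathcal F_\infty=\bigcup_k\mathbb C((s^{-1/k}))[\log s]$. By Proposition 2 we may regard $\mathcal S$ as the space of solutions of $L$ in $\mathcal F_\infty$.

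The entire function $\chi(a)=-e^{\pi ia}/\Gamma(-a)$ satisfies $\chi(a+1)=(a+1)\chi(a)$. Its zeros are the integers $n\ge0$, and $\chi'(n)=n!$. Define a formal Laplace transform $\mathcal L:\mathcal F\to\mathcal F_\infty$ termwise by
$$\mathcal L(t^a\log^kt)=\partial_a^k\big(\chi(a)s^{-a-1}\big).$$
It is $\mathcal D$-linear, and it carries $\partial/\partial\log t$ to $-\partial/\partial\log s$. On $t^a\mathbb C[\log t]$ it lowers the degree in the logarithm by exactly one if $a\in\mathbb Z_{\ge0}$, and preserves that degree otherwise. Thus $\mathcal L$ is surjective with kernel $\mathbb C[[t]]$. It maps $\mathbb C((t))$ to $\mathbb C[s]$, and $\mathcal L(E\log t)=G$.

**Lower bound.** By Lemma 4, $\mathcal L\Phi_\lambda(\mathbf e)\in\mathcal S$ for every $\lambda\in H_0^*$.

Let $\lambda$ run through $W_n^*$, extended by zero on the other blocks. By Lemma 7, $\Phi_\lambda(\mathbf e)$ begins with $t^n\lambda(t^NJ_n)$, and $\lambda(t^NJ_n)$ runs through all polynomials in $\log t$ of degree less than $\dim W_n$. Apply $\mathcal L$, and add the solution from Lemma 3. We obtain solutions of $L$ with leading terms
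$$s^{-1}\log^ks\quad(0\le k<d),\qquad s^{-n-1}\log^ks\quad(1\le n<h,\ 0\le k<d-2n-2).\tag{11}$$
These $q$ solutions are linearly independent, so $\operatorname{ord}L\ge q$.

For the upper bound we lift solutions through $\mathcal L$.

**Lemma 10.** *Every $g\in\mathcal S$ equals $\mathcal L\phi$ for some $\phi\in\mathcal F$ that is annihilated by every element of $\mathcal D$ annihilating $G$.*

*Proof.* Put $\mathcal N=\mathcal DG$. Every operator annihilating $G$ is a left multiple of $L$ over $\mathbb C(s)$. So $G\mapsto g$ defines a $\mathcal D$-linear map $\mathcal N\to\mathcal F_\infty$. Pulling back $\mathcal L$ along this map gives an extension
$$0\to\mathbb C[[t]]\to\mathcal P\to\mathcal N\to0,$$
and it suffices to split it.

Since $L$ is irreducible of order greater than one, $\mathcal N$ contains no nonzero constant. So $t=-\partial_s$ is injective on $\mathcal N$. It follows that $\mathbb C[[t]]/t\mathbb C[[t]]\to\mathcal P/t\mathcal P$ is injective. Hence evaluation at $t=0$ extends to a linear functional $\eta$ on $\mathcal P$ that vanishes on $t\mathcal P$. The map $p\mapsto\sum_n\eta(\partial_t^np)\,t^n/n!$ is a $\mathcal D$-linear retraction of $\mathcal P$ onto $\mathbb C[[t]]$. ∎

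**Upper bound.** Let $n_0$ be the dimension of $\mathbb C(t)\otimes H$. Let $Q\in\mathcal D$ be a nonzero operator of least order $n_1$ in $\partial_t$ that annihilates $\mathbf e$ in $\mathbb C(t)\otimes H$.

The solutions of $H$ that vanish at $\mathbf e$ factor through a differential module of dimension $n_0-n_1$. So they form a space of dimension at most $n_0-n_1$. Now evaluate the Laurent solutions at $\mathbf e$. By Proposition 9 and Lemma 8, $Q$ has at least
$$2h-1-(n_0-n_1)\ \ge\ n_1-q$$
independent solutions in $\mathbb C((t))$.

Since $QE=0$, we have $Q(E\log t)\in\mathbb C((t))$. So $t^kQ$ annihilates $G$ for large $k$. By Lemma 10, a basis of $\mathcal S$ therefore lifts to solutions of $Q$ in $\mathcal F$. These lifts are independent modulo $\mathbb C((t))$, because the irreducible operator $L$ has no nonzero polynomial solution.

Counting solutions of $Q$ gives $\operatorname{ord}L+(n_1-q)\le n_1$. Hence $\operatorname{ord}L=q$. Together with Proposition 2, this proves (a).

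**Exponents and Jordan blocks.** The solutions (11) now form a basis of $\mathcal S$. Since $P_d=sG$, they give the indicial polynomial in (b). Its roots are integers, so $T_\infty$ is unipotent.

The map $\lambda\mapsto\mathcal L\Phi_\lambda(\mathbf e)$ has kernel $\{\lambda:\lambda\circ N=0\}$. It carries the transpose of $N$ to $-\partial/\partial\log s$. Its image is therefore a $T_\infty$-stable hyperplane with Jordan block sizes $d-1,d-4,d-6,\dots$.

The Jordan type on $\mathcal S$ is obtained from this one by adding one box. By Lemma 3 some block has size at least $d$. So the sizes on $\mathcal S$ are $d,d-4,d-6,\dots$. This proves (b). ∎

## 7. An explicit system, and proof of (c)

Let $m\in V_c^+$ be a monomial of degree $j$ in $X$. By (4),
$$2\theta m=vKm+t(R\partial_A-d+c)m+(A\partial_R-j-2c)m.\tag{12}$$
In $H$ we can eliminate $v$:
$$vKm\equiv\begin{cases}-\Delta Km/(c-1),&c\ne1,\\ -m-\Delta R\partial_Xm+K'X\partial_Rm,&c=1.\end{cases}\tag{13}$$
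For $c\ne1$ this is (9) applied to $Km$. For $c=1$, applying (9) to $vm$ gives
$$vKm\equiv-m+vR\partial_Xm+t^{-1}vX\partial_Rm,$$
and we then apply (9) to $R\partial_Xm\in V_2$ and to $X\partial_Rm\in V_0$.

Equations (12) and (13) define constant endomorphisms $\mathsf M_0,\mathsf M_1$ of $V^+$ with $\theta m\equiv\mathsf M_0m+t\mathsf M_1m$. Put $G_m=\mathcal L(E_m\log t)$. These series converge for large $|s|$, and $G_{A^d}=G$. Transforming $tE_m'=E_{\mathsf M_0m}+tE_{\mathsf M_1m}$ gives the system
$$sG_m'-G'_{\mathsf M_1m}=-G_m-G_{\mathsf M_0m}\qquad(m\in V^+).\tag{14}$$

The map $\mathsf M_1$ never lowers the degree in $R$, so it is block triangular. Its diagonal block on $V_1^+$ is the scalar $\sigma_*=(1-d)/2$. For $c\ne1$ its diagonal block on $V_c^+$ is
$$-\frac12\Big(\frac{K^2}{c-1}+d-c\Big).$$
The vector $(A+X)^a(A-X)^bR^c$ is an eigenvector of $K$ with eigenvalue $a-b$, and parity exchanges $a$ and $b$. So the eigenvalues of this block are the numbers $\sigma(c,r)$, each occurring once.

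For odd $d$ we have $\sigma_*=\sigma(0,1)\in\Sigma$. For even $d$ we remove the factor $s-\sigma_*$ as follows. By (9), $\Delta m'\equiv0$ for $m'\in V_1^-$, and hence $G'_{K'm'}=-G_{X\partial_Rm'}$. Use these equations in place of the equations (14) with $m\in V_1^+$. The matrix multiplying the derivatives is still block triangular. Its new diagonal block is $K:V_1^-\to V_1^+$, which is invertible because the eigenvalues of $K$ on $V_1$ are odd.

In both cases $G$ is a component of a solution of a square system $\mathsf P(s)\mathbf G'=\mathsf Q\mathbf G$ with polynomial coefficients, and all zeros of $\det\mathsf P$ lie in $\Sigma$. At $\sigma\ne\sigma_*$, the determinant vanishes to order
$$\mu(\sigma)=\#\{(c,r)\in\mathcal I:\sigma(c,r)=\sigma\}.$$
By irreducibility, the analytic continuations of $G$ span $\mathcal S$. Hence all solutions of $L$ are holomorphic at every point of $\mathbb C\setminus\Sigma$. Also, $\mathcal S$ is a subquotient of the monodromy representation of the system.

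Lettenmeyer's theorem says that such a system of size $n$ has at least $n-\operatorname{ord}_\sigma\det\mathsf P$ independent holomorphic solutions at $\sigma$. (See [HSW]; the Smith normal form reduces it to the case of diagonal $\mathsf P$.) Therefore
$$\operatorname{rank}(T_\sigma-1)\le\mu(\sigma)\qquad(\sigma\ne\sigma_*).\tag{15}$$

It remains to show that $T_\sigma\ne1$ for every $\sigma\in\Sigma$. Let $D$ be a small disc around $\sigma$, and let $s\in D\setminus\{\sigma\}$. The local invariant cycle theorem [BBD, 6.2.9] says that every monodromy-invariant class in $H^{d-1}(\bar Z_s)$ is the restriction of a class on $\bar f^{-1}(D)$. If $T_\sigma=1$, then $[\omega_s]\in\mathbb V_s$ is such a class. So it suffices to find a compact cycle in $Z_s$ that bounds in $f^{-1}(D)$ and on which $\omega_s$ has nonzero integral.

Write $\sigma=\sigma(c,r)$ and $u=r/(1-c)$. Choose $a,b\ge0$ with $a+b=d-c$ and $a-b=r$. Take a point of $\mathbb T$ whose $x$-coordinates are $a$ copies of $1$, $b$ copies of $-1$ and $c$ copies of $u$, with equal $y$-coordinates in the last group. At this point $\sum x_i=u$. It is therefore a critical point of $f$, and its critical value is $\sigma$.

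In the coordinates $\log y_i$, the Hessian at this point is block diagonal. It has $a+b$ diagonal entries $\pm(u\mp1)$, and one $c\times c$ block with zero diagonal and all other entries equal to $u^2-1$.

*Case $u\ne\pm1$.* The Hessian is nondegenerate, since $c\neq1$. By the Morse lemma, the period of $\omega_s$ over the vanishing sphere is asymptotic to a nonzero multiple of $(s-\sigma)^{d/2-1}$. This sphere is the required cycle.

*Case $u=\pm1$.* Then $r=|c-1|$, so $d$ is odd and $\sigma=\sigma_*$. The function $f$ is affine in each $x_i$, so its minimum on $[-1,1]^d$ is attained at a vertex and equals $(1-d)/2=\sigma$. For real $s$ slightly larger than $\sigma$, the level set $\{f=s\}$ in the unit torus bounds the set $\{f\le s\}$. The period over this level set is $i^d$ times the integral of a positive density, so it is nonzero.

Together with (b), this proves (c). ∎

## 8. Proof of (d)

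Since $L$ is Fuchsian, Schlesinger's theorem identifies its Galois group with the Zariski closure $\Gamma\subset\mathrm{GL}(\mathcal S)$ of the monodromy group. Let $\Gamma^0$ be the identity component and $\mathfrak g$ the Lie algebra.

**Step 1: an invariant form.** Let $N_\infty$ be the logarithm of the unipotent part of the monodromy at infinity on $H^{d-1}(\bar Z_s)$. In Schmid's limit mixed Hodge structure [S], the rank of $N_\infty^{d-1}$ is the dimension of $\mathrm{Gr}^W_{2d-2}$. This space has type $(d-1,d-1)$, so its dimension is at most $h^{d-1,0}=1$.

By (b), $N_\infty^{d-1}$ is nonzero on $\mathbb V$. It is a real operator, so it is also nonzero on the complex conjugate $\overline{\mathbb V}$. These two irreducible local systems thus share a line, and so they coincide.

Hence $\mathbb V_s$ contains both $[\omega_s]$ and $[\bar\omega_s]$. Since $\int\omega_s\wedge\bar\omega_s\ne0$, the cup product is nonzero on $\mathbb V$. By irreducibility it is nondegenerate there. So $\Gamma$ preserves a nondegenerate form $(\ ,\ )$ on $\mathcal S$, which is alternating for even $d$ and symmetric for odd $d$.

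**Step 2: $\Gamma^0$ acts irreducibly.** By Clifford's theorem, $\mathcal S$ is a direct sum of irreducible $\Gamma^0$-modules of equal dimension, whose isomorphism classes occur with equal multiplicities. The unipotent element $T_\infty$ lies in $\Gamma^0$, and $(T_\infty-1)^{d-1}$ has rank one. So the summands have dimension at least $d$ and multiplicity one.

The group $\Gamma$ permutes the summands transitively. If $g\in\Gamma$ moves a summand, then $g-1$ is injective on it, and so $\operatorname{rank}(g-1)\ge d$.

We claim that $\mu(\sigma)\le d-1$ for every $\sigma$. There are $d$ possible values of $c$, and each contributes at most one pair $(c,r)$. The values $c=d$ and $c=d-1$ cannot both contribute, since $\sigma(d,0)=0$ and $\sigma(d-1,1)<0$. This proves the claim.

By (15), no $T_\sigma$ with $\sigma\in\Sigma\setminus\{\sigma_*\}$ moves a summand, and neither does $T_\infty$. These elements generate the monodromy group, because the product of all the local monodromies, suitably ordered, is $1$. So there is only one summand.

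**Step 3: the whole group.** We argue in the manner of [D2, §4.4]. Since $\mu\big(\binom d2\big)=1$, part (c) and (15) show that $T_{\binom d2}-1$ has rank exactly one. Thus $T_{\binom d2}$ is a symplectic transvection (for even $d$) or an orthogonal reflection (for odd $d$) along some vector $\delta$.

The orbit $O=\Gamma^0\delta$ is an irreducible variety, and it spans $\mathcal S$ by Step 2. The group $\Gamma$ contains a transvection or reflection along each vector of $O$.

*Even $d$.* Identify $\mathfrak{sp}(\mathcal S)$ with $\operatorname{Sym}^2\mathcal S$. For $\delta_1,\delta_2\in O$, the algebra $\mathfrak g$ contains $\delta_1^2$ and $\delta_2^2$. Taking their bracket, it contains $(\delta_1,\delta_2)\,\delta_1\delta_2$. The pairing is nonzero on a dense subset of $O\times O$. So $\mathfrak g$ contains all the products $\delta_1\delta_2$, and these span $\operatorname{Sym}^2\mathcal S$. Hence $\Gamma=\mathrm{Sp}_q(\mathbb C)$.

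*Odd $d$.* Normalize $(\delta,\delta)=1$, and identify $\mathfrak{so}(\mathcal S)$ with $\bigwedge^2\mathcal S$. The pairing is not constant on $O\times O$, since the form has rank $q>1$. So for a Zariski dense set of pairs, $(\delta_1,\delta_2)$ is not the cosine of a rational multiple of $\pi$. For such a pair, the product of the two reflections is a rotation of infinite order in a nondegenerate plane, and so $\delta_1\wedge\delta_2\in\mathfrak g$. By density this holds for all pairs, and $\mathfrak g=\mathfrak{so}(\mathcal S)$. Since $\Gamma$ contains a reflection, $\Gamma=\mathrm O_q(\mathbb C)$. ∎

## 9. Comparison with computed operators

The following checks are not used in the proof.

For $d=6$, the finite points $15/\sigma(c,r)$ are
$$1,\ 3,\ -4,\ -5,\ -9,\ -15\ (\text{twice}),\ -24,\ -\tfrac32,\ -\tfrac{15}2,\ -\tfrac{15}4,\ -\tfrac{60}7 .$$
These are exactly the nonzero rational roots, with multiplicity, of the leading coefficient in [K].

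For $d=7$, take $\lambda\in W_1^*$ with $\lambda\circ N=0$ and $\lambda(u_4)=1$. Relations (6) and the recursion in Lemma 6 give $\lambda(J_1)=-315$ and $\lambda(J_2)=5775/32$. The corresponding solution $\sum_n n!\,\lambda(J_n)(z/21)^n$ of $L_7$ is proportional to $z-\frac{55}{1008}z^2+\cdots$. This agrees with the solution $S_1$ of the guessed operator in [ZHM].
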